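\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\real}[1]{{\bf R}^{#1}}
\newcommand{\sphere}[1]{{\bf S}^{#1}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{On the Raulot--Savo lower bound for the Dirichlet-to-Neumann operator on forms\footnote{Classification AMS: 58J50, 35P15, 53C24\newline
Keywords: Steklov problem, Differential forms, Bochner formula, Rigidity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Raulot and Savo bounded the first eigenvalue of the Dirichlet-to-Neumann operator on $p$-forms from below by the $p$-curvatures of the boundary. We prove their estimate by a single application of the divergence theorem, to a vector field whose divergence is a sum of squares plus the curvature term. The same formula leads to elementary proofs of their two rigidity theorems, and extends the Euclidean one to the middle degree.
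\end{abstract}

\section{Introduction}

Let $(\Omega^{n+1},g)$ be a compact connected Riemannian manifold whose boundary $\Sigma$ is smooth and nonempty, and let $N$ be the unit normal pointing into $\Omega$. In \cite{RS2}, Raulot and Savo carried the Steklov problem over from functions to differential forms. Their main theorem bounds the first eigenvalue from below in terms of the curvature of $\Sigma$; see also the survey \cite[Theorem 7.10]{CGGS}.

\smallskip

The aim of this note is a short, self-contained proof of that theorem. We first recall the problem and state the results.

\subsection{The eigenvalue problem}

Fix $p\in\{1,\dots,n\}$ and let $\Delta=d\delta+\delta d$. Each $p$-form $\phi$ on $\Sigma$ extends in exactly one way to a form $\omega$ on $\Omega$ with $\Delta\omega=0$ and $i_N\omega=0$ (see \cite{schwarz}), and the Dirichlet-to-Neumann operator is $T^{[p]}\phi=-i_Nd\omega$. Thus $\nu$ is an eigenvalue when some smooth $p$-form $\omega$, not identically zero along $\Sigma$, solves
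\begin{equation}\label{problem}
\left\{\begin{aligned}
&\Delta\omega=0&&\text{on }\Omega,\\
&i_N\omega=0,\quad i_Nd\omega=-\nu\,\omega&&\text{on }\Sigma.
\end{aligned}\right.
\end{equation}
The least eigenvalue is written $\nu_{1,p}(\Omega)$. System \eqref{problem} is all that we shall use about $T^{[p]}$.

\subsection{The lower bound by the $p$-curvatures}

Let $\eta_1\leq\dots\leq\eta_n$ be the principal curvatures of $\Sigma$, that is, the eigenvalues of the shape operator $S=-\nabla N$. Put
$$
\sigma_p(\Sigma)=\min_{\Sigma}\,(\eta_1+\dots+\eta_p).
$$
The curvature term $W^{[p]}$ is defined by the Bochner formula $\Delta=\nabla^\star\nabla+W^{[p]}$ on $p$-forms.

\begin{thm}[{\cite[Theorem 1]{RS2}}]\label{main}
Suppose that $W^{[p]}\geq0$ and $\sigma_p(\Sigma)>0$.

\smallskip\noindent
(a) For $p<\frac{n+1}2$ one has the strict inequality $\nu_{1,p}(\Omega)>\dfrac{n-p+2}{n-p+1}\,\sigma_p(\Sigma)$.

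\smallskip\noindent
(b) For $p\geq\frac{n+1}2$ one has
\begin{equation}\label{sharp}
\nu_{1,p}(\Omega)\geq\frac{p+1}{p}\,\sigma_p(\Sigma),
\end{equation}
and Euclidean balls attain equality.
\end{thm}

The proof in \cite{RS2} combines the variational characterization of $\nu_{1,p}$, the Reilly formula for forms established in \cite{RS1}, and an inequality of Gallot and Meyer \cite{GM}. Equality for the ball is obtained there from an isoperimetric upper bound and a comparison between consecutive degrees; it also follows from the computation of the spectrum of the ball in \cite{RS3}. The closest recent argument known to us is \cite[Lemma 2.1]{CKW}, which treats forms with $i_N\omega=0$ and again starts from a Reilly-type formula and the orthogonal decomposition of $\nabla\omega$.

We need none of these results. We work instead with the tensor
$$
P_X=k\nabla_X\omega-i_Xd\omega+X\wedge\delta\omega .
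$$
In the twistor operator (see \cite{semmelmann}) the terms in $d\omega$ and $\delta\omega$ carry different weights. Here they carry the same weight, so that their divergences add up to $\Delta\omega=0$. The vector field dual to $X\mapsto\scal{P_X}{\omega}$ then has nonnegative divergence for $k=\max\{p+1,n-p+2\}$, and the sign of its flux through $\Sigma$ is the desired estimate.

\medskip

{\bf Remark.} The method is still Bochner's, and the simplification lies in the route. Once integrated, our formula is equivalent to what the Reilly formula and the Gallot--Meyer decomposition give for an eigenform. The algebra in \eqref{algebra} below is that of \cite{GM}, and correcting $\nabla$ by a multiple of the first order operator is a device familiar from Friedrich's work on the Dirac operator \cite{friedrich}. The eigenform that we use on the ball appears in \cite{RS3}.

\subsection{The equality case}

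\begin{thm}\label{rigidity}
In the setting of Theorem \ref{main}(b), suppose that \eqref{sharp} is an equality. Then $\Omega$ is isometric to a Euclidean ball in each of the following cases:

\smallskip\noindent
(a) $p=n\geq2$;

\smallskip\noindent
(b) $\Omega$ is a domain in $\real{n+1}$.
\end{thm}

Part (a) is Theorem 2 of \cite{RS2} (the condition $W^{[n]}\geq0$ means ${\rm Ric}\geq0$), where it is deduced from a theorem of Ros. For $p>\frac{n+1}2$, part (b) is Theorem 3 of \cite{RS2}, whose proof goes through an induction on the degree and theorems of Myers, Cheng and Xia. Our proofs avoid these tools, and (b) now includes $p=\frac{n+1}2$. We also show that no such rigidity holds for general manifolds when $p<n$.

\begin{prop}\label{cylinder}
If $\frac{n+1}2\leq p\leq n-1$, there is a metric on a cylinder $[-a,a]\times\sphere n$ which satisfies the hypotheses of Theorem \ref{main} and gives equality in \eqref{sharp}.
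\end{prop}

Section \ref{lb} contains the whole proof of Theorem \ref{main}. Theorem \ref{rigidity} and Proposition \ref{cylinder} are proved in Section \ref{eq}, with the help of two elementary characterizations of the ball given in Section \ref{appendix}.

\section{The lower bound: proof}\label{lb}

\subsection{A divergence formula}

We identify vectors with $1$-forms. In a local orthonormal frame $e_1,\dots,e_{n+1}$ we write $\nabla_j$ and $i_j$ for $\nabla_{e_j}$ and $i_{e_j}$, so that
$$
d=\sum_j e_j\wedge\nabla_j,\qquad \delta=-\sum_j i_j\nabla_j .
$$
The operator $i_j$ is adjoint to $e_j\wedge$, and $i_j^2=0$. A basis $r$-form contains $r$ indices and omits $n+1-r$, so every $r$-form $\alpha$ satisfies
\begin{equation}\label{count}
\sum_j\norm{i_j\alpha}^2=r\norm{\alpha}^2,\qquad
\sum_j\norm{e_j\wedge\alpha}^2=(n+1-r)\norm{\alpha}^2 .
\end{equation}
At a boundary point we take $e_{n+1}=N$ and $Se_j=\eta_je_j$ for $j\leq n$.

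Given a solution $\omega$ of \eqref{problem} and a constant $k$, define form-valued tensors $A,P$ and a vector field $Z$ by
$$
A_X=i_Xd\omega-X\wedge\delta\omega,\qquad
P_X=k\nabla_X\omega-A_X,\qquad
\scal ZX=\scal{P_X}{\omega}.
$$
We write $P_j=P_{e_j}$ and $\scal PA=\sum_j\scal{P_j}{A_j}$, and similarly for the other pairings.

\begin{lemma}\label{formula}
On $\Omega$,
\begin{equation}\label{inside}
\begin{aligned}
k\dv Z={}&\norm P^2+(k-p-1)\norm{d\omega}^2+(k-n+p-2)\norm{\delta\omega}^2\\
&+k^2\scal{W^{[p]}\omega}{\omega},
\end{aligned}
\end{equation}
and on $\Sigma$,
\begin{equation}\label{flux}
\scal ZN=k\sum_{j\leq n}\eta_j\norm{i_j\omega}^2-(k-1)\nu\norm\omega^2 .
\end{equation}
\end{lemma}

\begin{proof}
Compute at an interior point, in a frame with $\nabla e_j=0$ at that point. Since $\Delta\omega=0$,
$$
\sum_j\nabla_jP_j=-k\nabla^\star\nabla\omega+\delta d\omega+d\delta\omega=kW^{[p]}\omega .
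$$
Together with $k\nabla\omega=P+A$, this gives
$$
k\dv Z=k\sum_je_j\scal{P_j}{\omega}=\norm P^2+\scal PA+k^2\scal{W^{[p]}\omega}{\omega}.
$$
Now $\scal PA=k\scal{\nabla\omega}{A}-\norm A^2$, and
\begin{equation}\label{algebra}
\begin{aligned}
\scal{\nabla\omega}{A}&=\norm{d\omega}^2+\norm{\delta\omega}^2,\\
\norm A^2&=(p+1)\norm{d\omega}^2+(n-p+2)\norm{\delta\omega}^2 .
\end{aligned}
\end{equation}
The first line follows by adjunction from the expressions for $d$ and $\delta$. The second is \eqref{count}, the cross terms being multiples of $\scal{i_j^2d\omega}{\delta\omega}=0$. This proves \eqref{inside}.

On $\Sigma$, differentiating $i_N\omega=0$ in a principal direction gives
\begin{equation}\label{tangent}
i_N\nabla_j\omega=\eta_j\,i_j\omega\qquad(j\leq n).
\end{equation}
Therefore
$$
-\nu\norm\omega^2=\scal{d\omega}{N\wedge\omega}
=\sum_j\scal{\nabla_j\omega}{i_j(N\wedge\omega)}
=\scal{\nabla_N\omega}{\omega}-\sum_{j\leq n}\eta_j\norm{i_j\omega}^2 .
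$$
The boundary conditions also give $\scal ZN=k\scal{\nabla_N\omega}{\omega}+\nu\norm\omega^2$, and \eqref{flux} follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\omega$ solve \eqref{problem} with $\nu=\nu_{1,p}(\Omega)$, and take $k=\max\{p+1,n-p+2\}$. Every term on the right of \eqref{inside} is then nonnegative. On $\Sigma$ we have $\omega=\sum_I\omega_Ie_I$, where $I$ runs over the subsets of $\{1,\dots,n\}$ with $p$ elements, so that
$$
\sum_{j\leq n}\eta_j\norm{i_j\omega}^2=\sum_I\Big(\sum_{j\in I}\eta_j\Big)\omega_I^2\geq\sigma_p(\Sigma)\norm\omega^2 .
$$
By the divergence theorem and \eqref{flux},
\begin{equation}\label{chain}
0\leq\int_\Omega\dv Z=-\int_\Sigma\scal ZN\leq\big((k-1)\nu-k\sigma_p(\Sigma)\big)\int_\Sigma\norm\omega^2 .
\end{equation}
Hence $\nu\geq\frac k{k-1}\sigma_p(\Sigma)>0$. If $p\geq\frac{n+1}2$, then $k=p+1$ and this is \eqref{sharp}. If $p<\frac{n+1}2$, then $k=n-p+2>p+1$. As $\nu>0$, the boundary condition shows that $d\omega\not\equiv0$. So the first inequality in \eqref{chain} is strict by \eqref{inside}, which proves (a).

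Finally, on the ball $\{\norm x\leq R\}$ put $\alpha=dx_1\wedge\dots\wedge dx_{p+1}$ and $\omega=i_x\alpha$. The coefficients of $\omega$ are linear, hence harmonic. Since $d\omega=(p+1)\alpha$ and $N=-x/R$, the form $\omega$ solves \eqref{problem} with
$$
\nu=\frac{p+1}R=\frac{p+1}p\,\sigma_p(\Sigma).
$$
Thus \eqref{sharp} is an equality for the ball.\qed

\section{The equality case: proofs}\label{eq}

In the next two subsections $p\geq\frac{n+1}2$, $k=p+1$, and \eqref{sharp} is an equality. We write $\sigma_p(\Sigma)=pc$, so that $\nu=(p+1)c$. By \eqref{chain} and \eqref{inside}, a first eigenform satisfies
\begin{equation}\label{killing}
(p+1)\nabla_X\omega=i_Xd\omega-X\wedge\delta\omega,
\end{equation}
and also $\delta\omega=0$ when $p>\frac{n+1}2$.

\subsection{Degree $n$: proof of Theorem \ref{rigidity}(a)}

Here $\delta\omega=0$, so $\delta d\omega=\Delta\omega=0$. A co-closed form of top degree is parallel, and $d\omega\not\equiv0$; hence $d\omega$ vanishes nowhere. We can therefore define a vector field $V$ by $i_Vd\omega=(n+1)\omega$. Equation \eqref{killing} and the boundary condition become
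$$
\nabla_XV=X\quad\text{on }\Omega,\qquad V=-N/c\quad\text{on }\Sigma .
$$
By Lemma \ref{position} below, $\Omega$ is a Euclidean ball.\qed

\subsection{Euclidean domains: proof of Theorem \ref{rigidity}(b)}

By Lemma \ref{rolling} below, it suffices to show that $\eta_1=c$ everywhere on $\Sigma$. The first step is that of \cite[Proposition 12]{RS2}. From \eqref{tangent},
$$
i_N\delta\omega=\sum_{j\leq n}i_ji_N\nabla_j\omega=\sum_{j\leq n}\eta_j\,i_j^2\omega=0 .
$$
Taking $X=e_j$ in \eqref{killing} and contracting with $N$, we get $(p+1)\eta_ji_j\omega=\nu\,i_j\omega$, that is,
$$
(\eta_j-c)\,i_j\omega=0\qquad(j\leq n).
$$
At a point where $\omega\neq0$, at least $p$ of the forms $i_j\omega$ are nonzero, so $p$ principal curvatures equal $c$. None is smaller than $c$, because any $p$ of them add up to at least $pc$. Thus $\eta_1=c$ at such a point.

It remains to see that these points are dense in $\Sigma$ (a similar step occurs in \cite[Section 2]{CKW}). Suppose that $\omega=0$ on a nonempty open set $U\subset\Sigma$. On $U$ we then have $d\omega=N\wedge\nabla_N\omega$ and $\delta\omega=-i_N\nabla_N\omega$, and \eqref{killing} with $X=N$ reads $(p+1)\nabla_N\omega=\nabla_N\omega$. So the coefficients of $\omega$ are harmonic functions which vanish on $U$ together with their gradients. Extended by zero across $U$, they are weakly harmonic, hence analytic, hence identically zero. This contradicts $\omega\not\equiv0$.\qed

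\subsection{Cylinders: proof of Proposition \ref{cylinder}}

Let $f(r)$ be the even function defined near $0$ by
$$
ff''=(n-p)(1-f'^2),\qquad f(0)=1,\quad f'(0)=0 .
$$
Choose $a>0$ so small that $0<f'<1$ on $(0,a]$, and give $[-a,a]\times\sphere n$ the metric $dr^2+f^2g_{\sphere n}$. All principal curvatures of the boundary equal $c=f'(a)/f(a)>0$.

In an orthonormal frame containing $\partial_r$, the curvature operator is diagonal. Its eigenvalue $K_{ij}$ on $e_i\wedge e_j$ is $K=(1-f'^2)/f^2>0$ for planes tangent to $\sphere n$, and $-f''/f=-(n-p)K$ for planes containing $\partial_r$. For a diagonal curvature operator one has the standard formula $W^{[p]}e_I=\big(\sum_{i\in I,\,j\notin I}K_{ij}\big)e_I$. The coefficient is $0$ if $e_I$ does not contain $dr$, and $(n-p+1)(2p-n-1)K$ if it does. Hence $W^{[p]}\geq0$.

The sphere has a co-closed eigenform $\phi$ of degree $p$ with Hodge eigenvalue $\mu=(p+1)(n-p)$ (see \cite{GM}). For any function $Q(r)$, \cite[Lemma 8]{RS3} gives
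$$
\Delta(Q\phi)=\Big(\frac{\mu}{f^2}\,Q-Q''-(n-2p)\frac{f'}f\,Q'\Big)\phi .
$$
For $Q=f^{p+1}$ the bracket equals $(p+1)f^{p-1}\big((n-p)(1-f'^2)-ff''\big)=0$. So $\omega=f^{p+1}\phi$ solves \eqref{problem} with $\nu=Q'(a)/Q(a)=(p+1)c$, and \eqref{sharp} is an equality.\qed

\section{Appendix}\label{appendix}

The two facts below are classical in substance, and we prove them for completeness. The first is a version with boundary of a theorem of Tashiro \cite{tashiro}. The second rests on Blaschke's rolling theorem \cite{blaschke}.

\begin{lemma}\label{position}
Suppose that a vector field $V$ on $\Omega$ satisfies $\nabla_XV=X$ for all $X$, and $\norm V=1/c$ on $\Sigma$. Then $\Omega$ is isometric to the Euclidean ball of radius $1/c$.
\end{lemma}

\begin{proof}
The function $\norm V^2/2$ has gradient $V$ and Hessian $g$. It has no interior maximum, so $\norm V<1/c$ in the interior. Its minimum is then attained at an interior point $o$, where $V=0$.

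Along a unit speed geodesic $\gamma$ from $o$ we have $V=t\gamma'(t)$, because both sides vanish at $t=0$ and have covariant derivative $\gamma'$. So $\gamma$ first meets $\Sigma$ at $t=1/c$, and $\exp_o$ is defined on the closed ball $B\subset T_o\Omega$ of radius $1/c$. It is injective on $B$, since the vector $V(\gamma(t))$ determines both $t$ and $\gamma$.

The map $\exp_o$ sends the position vector field of $B$ to $V$. As $\mathcal L_Vg=2g$, the coefficients of $\exp_o^\star g$ in linear coordinates are constant along rays. They therefore equal their values at the origin, and $\exp_o^\star g$ is the Euclidean metric. The image of the open ball is open and closed in the interior of $\Omega$, so $\exp_o$ maps $B$ onto $\Omega$.
\end{proof}

\begin{lemma}\label{rolling}
If $\Omega\subset\real{n+1}$ and $\eta_1$ is a positive constant $c$ on $\Sigma$, then $\Omega$ is a ball.
\end{lemma}

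\begin{proof}
Being connected and locally convex, $\Omega$ is convex. Let $h$ be its support function and let $x\in\Sigma$. At $u=-N(x)$, the gradient of $h$ is $x$, and its Hessian is $S^{-1}\leq1/c$ on $u^\perp$ and zero along $u$. Thus $w\mapsto\norm w/c-h(w)$ is convex and homogeneous of degree one. Comparing it with its tangent plane at $u$ gives
$$
h(w)\leq\scal{z(x)}{w}+\norm w/c,\qquad\text{where }z(x)=x+N(x)/c .
$$
In other words, $\Omega$ lies in the ball of radius $1/c$ centered at $z(x)$; this is Blaschke's theorem.

If $z$ took two different values, $\Omega$ would lie in a ball of radius $R<1/c$ about their midpoint. At a point of $\Omega$ farthest from that midpoint we would have $\eta_1\geq1/R>c$, a contradiction. So $z$ is constant, and $\Sigma$ is the sphere of radius $1/c$ centered at $z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{blaschke} W. Blaschke, {\it Kreis und Kugel}, Veit, Leipzig, 1916.

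\bibitem{CKW} T.-K. A. Chow, J. Koh and S. Y. Wu, {\it Rigidity in sharp eigenvalue estimates for differential forms}, arXiv:2610.41297.

\bibitem{CGGS} B. Colbois, A. Girouard, C. Gordon and D. Sher, {\it Some recent developments on the Steklov eigenvalue problem}, Rev. Mat. Complut. {\bf 37} (2024), 1--161; arXiv:2212.12528.

\bibitem{friedrich} T. Friedrich, {\it Der erste Eigenwert des Dirac-Operators einer kompakten Riemannschen Mannigfaltigkeit nichtnegativer Skalarkr\"ummung}, Math. Nachr. {\bf 97} (1980), 117--146.

\bibitem{GM} S. Gallot and D. Meyer, {\it Op\'erateur de courbure et laplacien des formes diff\'erentielles d'une vari\'et\'e riemannienne}, J. Math. Pures Appl. {\bf 54} (1975), 259--284.

\bibitem{RS1} S. Raulot and A. Savo, {\it A Reilly formula and eigenvalue estimates for differential forms}, J. Geom. Anal. {\bf 21} (2011), 620--640; arXiv:1003.0817.

\bibitem{RS2} S. Raulot and A. Savo, {\it On the first eigenvalue of the Dirichlet-to-Neumann operator on forms}, J. Funct. Anal. {\bf 262} (2012), 889--914; arXiv:1105.2711.

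\bibitem{RS3} S. Raulot and A. Savo, {\it On the spectrum of the Dirichlet-to-Neumann operator acting on forms of a Euclidean domain}, J. Geom. Phys. {\bf 77} (2014), 1--12; arXiv:1202.3605.

\bibitem{schwarz} G. Schwarz, {\it Hodge Decomposition: A Method for Solving Boundary Value Problems}, Lecture Notes in Math. {\bf 1607}, Springer, 1995.

\bibitem{semmelmann} U. Semmelmann, {\it Conformal Killing forms on Riemannian manifolds}, Math. Z. {\bf 245} (2003), 503--527.

\bibitem{tashiro} Y. Tashiro, {\it Complete Riemannian manifolds and some vector fields}, Trans. Amer. Math. Soc. {\bf 117} (1965), 251--275.

\end{thebibliography}

\end{document}
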